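\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amscd,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\kk}{\Bbbk}
\newcommand{\HH}{\mathcal H}
\newcommand{\D}{\mathcal D}
\newcommand{\R}{\mathcal R}
\newcommand{\M}{\mathcal M}
\newcommand{\rr}{\mathbf r}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Inv}{\mathrm{Inv}}
\newcommand{\cobc}{\mathcal{C}ob^{\bullet}}
\newcommand{\cobn}{\mathcal{C}ob^{\emptyset}}
\newcommand{\Vc}{\mathscr V^{\bullet}}
\newcommand{\Vn}{\mathscr V^{\emptyset}}
\newcommand{\proj}{\mathfrak{proj}(\kk)}
\newcommand{\free}{\mathfrak{free}(\kk)}
\newcommand{\modk}{\mathfrak{mod}(\kk)}

\title{A Short Proof of the Integrality of Hennings TQFTs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

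\begin{abstract}
Chen and Kerler showed that the quantum double of a finite, Frobenius, double balanced Hopf algebra over a commutative ring gives TQFTs over that ring which extend the Hennings invariant. We give a short proof, based on two observations.

First, the tensor factors of the monodromy span the double, so that an identity between linear maps can be tested on a single tensor. This yields the symmetries of the integral and the $\sigma$-move without any use of unimodularity. Second, the ribbon condition follows on multiplying the Drinfeld element by the two integrals of the given algebra.

One clause of the original statement, the projectivity of the modules assigned to closed surfaces, is false over general rings. We give a counterexample, and prove the clause for a class of rings that contains all Dedekind domains.
\end{abstract}

\maketitle

\section{Introduction and Main Results}\label{s1}

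A topological quantum field theory (TQFT) in the sense of Atiyah \cite{At} carries arithmetic information when it can be defined over a ring rather than a field. For the Witten--Reshetikhin--Turaev theories such integral forms go back to Murakami \cite{Mu} and Gilmer \cite{Gi}. The invariants of Hennings \cite{He,KR2}, and their extension to TQFTs by Kerler and Lyubashenko \cite{KL}, are computed from the elements of a Hopf algebra and involve no representations. Chen and Kerler \cite{CK} used this feature to construct TQFTs over arbitrary commutative rings from quantum doubles.

Their proof carries a good deal of the structure theory of Hopf algebras over from fields to rings. In this article we show that this theory is not needed.

\subsection{Basic Terminology}\label{ss-term}

Let $\kk$ be a unital commutative ring. The category $\cobc$ has one object $\Sigma_n^\bullet$ for each $n\ge0$, a connected oriented surface of genus $n$ with one boundary circle. Its morphisms are classes of 2-framed relative cobordisms, the 2-framing being recorded by the signature $\sigma$ of a bounding 4-manifold. Filling in the boundary circles gives a functor $\mathscr F:\cobc\to\cobn$ to the corresponding category of closed connected surfaces. See \cite{KL}.

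A $\kk$-module is \emph{finite} if it is finitely generated and projective. We write $\free\subset\proj\subset\modk$ for the categories of finite free, finite, and arbitrary $\kk$-modules. For a Hopf algebra $\HH$, we write $\HH\vDash\proj$ and $\HH\vDash\free$ for the categories of $\HH$-modules that lie in $\proj$ and $\free$ over $\kk$. The submodule of invariants of an $\HH$-module $X$ is $\Inv(X)$. Coproducts are written $\Delta(x)=\sum x'\otimes x''$.

A finite Hopf algebra $H$ is \emph{Frobenius} if $H\cong H^*$ as right $H$-modules. By \cite{Pa,KS} it then has integrals $\Lambda\in H$ and $\lambda\in H^*$, and group-like \emph{moduli} $\alpha\in H^*$ and $g\in H$, such that for all $x\in H$ and $f\in H^*$
\begin{equation}\label{eq-int}
\begin{gathered}
x\Lambda=\epsilon(x)\Lambda,\qquad \Lambda x=\alpha(x)\Lambda,\\
\lambda f=f(1)\lambda,\qquad f\lambda=f(g)\lambda,\qquad \lambda(\Lambda)=1 .
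\end{gathered}
\end{equation}
It is \emph{double balanced} if there are group-like elements $b\in H$ and $\beta\in H^*$ with
\begin{equation}\label{eq-bal}
b^2=g,\qquad \beta^2=\alpha,\qquad
S^2(x)=\sum\beta^{-1}(x')\,bx''b^{-1}\,\beta(x''').
\end{equation}
In particular $S$ is then bijective. We put $\theta=\beta(b)$, so that $\alpha(b)=\beta(g)=\theta^2$.

\subsection{Statements of Results}

The following is the main theorem of \cite{CK}, Theorem 1.2 there, with one correction that we explain below.

\begin{thm}\label{thm-main}
Let $H$ be a finite, Frobenius, double balanced Hopf algebra over $\kk$, and let $\D=\D(H)$ be its quantum double.
\begin{enumerate}
\item[(a)] There are TQFT functors $\Vc$ and $\Vn$ that make the diagram
\begin{equation}\label{eq-square}
\begin{CD}
\cobc @>{\Vc}>> \D\vDash\proj\\
@V{\mathscr F}VV @VV{\Inv}V\\
\cobn @>{\Vn}>> \modk
\end{CD}
\end{equation}
commute. The module $\Vc(\Sigma_n^\bullet)$ is the $n$-th tensor power of the adjoint representation $\D$. If $\kk$ is Noetherian of global dimension at most two, for example a Dedekind domain, then $\Inv$ and $\Vn$ take values in $\proj$.
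\item[(b)] Let $M^*$ be a closed 2-framed 3-manifold with underlying manifold $M$. The Hennings invariant of $M$ is
$\varphi_{\D}(M)=\theta^{3\sigma(M^*)}\,\Vn(M^*)$.
\item[(c)] If $H$ is free over $\kk$, then $\Vc$ takes values in $\D\vDash\free$.
\end{enumerate}
\end{thm}

In \cite{CK} the lower right corner of \eqref{eq-square} is $\proj$ for every $\kk$. The argument for this, in Lemma 4.4 there, uses that finitely generated torsion-free modules are projective, as they are over a Dedekind domain. Whenever $\Inv$ does take values in $\proj$, Theorem \ref{thm-main} is exactly the printed statement. In general it does not, so the correction cannot be avoided.

\begin{prop}\label{prop-counter}
Over $\kk=\mathbb F_2[s]/(s^2)$ there is a Frobenius, double balanced Hopf algebra $H$, free of rank $8$, for which the module $\Inv(\D)$ assigned to the torus is not projective.
\end{prop}

The construction of the functors uses very little about the double. Call a tensor $X\in\HH\otimes\HH$ \emph{full} if every element of $\HH$ has the form $(\id\otimes\phi)(X)$ with $\phi\in\HH^*$. A full tensor serves as a test for linear maps $A,B:\HH\to N$, since applying the maps $\id\otimes\phi$ shows that
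\begin{equation}\label{eq-test}
(A\otimes\id)(X)=(B\otimes\id)(X)\quad\Longrightarrow\quad A=B .
\end{equation}

\begin{thm}\label{thm-gen}
Let $\HH$ be a finite ribbon Hopf algebra over $\kk$ with ribbon element $\rr$, whose monodromy $\M=\R_{21}\R$ is full. Let $\mu\in\HH^*$ be a right integral with $\mu(\rr)\mu(\rr^{-1})=1$.

Then there are functors $\Vc:\cobc\to\HH\vDash\proj$ and $\Vn:\cobn\to\modk$ such that $\Vc(\Sigma_n^\bullet)=\HH^{\otimes n}$ and $\Vn\circ\mathscr F=\Inv\circ\Vc$. On closed manifolds, $\varphi_\HH(M)=\mu(\rr)^{\sigma(M^*)}\,\Vn(M^*)$.
\end{thm}

\subsection{Relation to Earlier Work}

The functors are those of \cite{CK,KL}. The way in which they respect composition, handle slides and the adjoint action is also standard \cite{He,KR2,Ha}, and we include these short arguments for completeness. The simplification lies in two other places.

In \cite{CK} the symmetries of the integral and the $\sigma$-move are obtained from a two-sided integral in $\HH$, from Radford's identities for unimodular algebras, and from the equivalence of ten forms of modularity. Radford's identities are transferred there through the field of fractions, a step that requires a domain. Here three applications of \eqref{eq-test} take the place of all this, over any ring. No integral in $\HH$ is ever constructed.

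Over a field, the ribbon structure of the double is due to Kauffman and Radford \cite{KR1}. The proof over rings in \cite{CK} rests on Radford's formula for $S^4$, on Drinfeld's formula for $uS(u)^{-1}$, and on the description of the group-like elements of a double. Here it comes from the four one-line products \eqref{eq-four}.

Later accounts of the Kerler--Lyubashenko functor are given by Beliakova and De Renzi \cite{BD}, through a presentation of $\cobc$ by generators and relations, and more directly by De Renzi \cite{DR}. Both work over an algebraically closed field and build on the theory of integrals in a modular category.

The idea that the monodromy and the ribbon element determine the integral has precedents. Habiro and L\^e \cite{HL} define surgery forms for homology spheres by pairing with $\rr^{\pm1}$ under the quantum Killing form. Fuchs, Schweigert and Stigner \cite[Lemmas 6.3, 6.4]{FSS} use the relation between the three objects to show that ribbon automorphisms preserve the integral.

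Apart from \eqref{eq-int} and elementary Kirby calculus, we quote Kerler's presentation of cobordisms by tangles, the universal tangle invariant, and Drinfeld's basic facts about $u$ and the double. All of these are inputs of \cite{CK} too, and no result proved in \cite{CK} is used. The further theorems of \cite{CK}, on gauge transformations and small quantum groups, are not treated here.

\subsection{Organization of the Article}

Section \ref{s2} states the quoted material. Sections \ref{s3} and \ref{s4} prove Theorem \ref{thm-gen}. Section \ref{s5} checks its hypotheses for doubles, and proves Theorem \ref{thm-main} and Proposition \ref{prop-counter}.

\section{Topological and Algebraic Prerequisites}\label{s2}

This section fixes conventions and contains nothing new.

\subsection{Presentation of Cobordisms by Tangles}

Diagrams are read from top to bottom and carry the blackboard framing. An \emph{admissible tangle} $T:n\to m$ is a framed tangle made up of $n$ top arcs, $m$ bottom arcs and any number of closed components. The $j$-th top arc joins the points $2j-1$ and $2j$ of the top line, and likewise at the bottom.

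Let $U_\pm$ be the unknot with framing $\pm1$. Let $\Pi:1\to1$ consist of a cup, a cap directly below it, and a $0$-framed unknot $O$ encircling both. Thus $O$ bounds a flat disc, perpendicular to the page, that is pierced by the lowest point of the cup and by the highest point of the cap. Consider the following moves.
\begin{enumerate}
\item[(T0)] Isotopy.
\item[(T1)] Adding or deleting a split copy of $U_+\sqcup U_-$.
\item[(T2)] Sliding any component over a closed component.
\item[(T3)] The $\sigma$-move: inserting $\Pi$ in place of the two strands that end at the points $2j-1$ and $2j$ of the top or bottom line.
\item[(T4)] The $\tau$-move: a strand that passes over all $2n$ strands just below the top line is made to pass under them.
\end{enumerate}
The analogue of (T4) at the bottom line follows from (T4) by isotopy.

\begin{thm}[{\cite{Ke}, \cite[\S2.5]{KL}}]\label{thm-pres}
Surgery identifies $\cobc$ with the category of admissible tangles modulo \textup{(T0)--(T3)}, and $\cobn$ with the category of admissible tangles modulo \textup{(T0)--(T4)}. Composition is stacking, and $\mathscr F$ is the quotient functor. A link $L:0\to0$ presents the manifold obtained by surgery on $L$, with the signature $\sigma(L)$ of its linking matrix.
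\end{thm}

This is the form of the theorem recalled in \cite[\S\S2.3, 4.3]{CK}. By (T3), the identity of $n$ is presented by $n$ copies of $\Pi$ side by side.

\subsection{Ribbon Hopf Algebras}

Let $\HH$ be a quasi-triangular Hopf algebra with bijective antipode. Write $\R=\sum e_i\otimes f_i$, $\M=\R_{21}\R$ and $u=\sum S(f_i)e_i$. The following identities are formal consequences of the axioms, and so hold over any $\kk$; see \cite{Dr} or \cite[\S\S VIII.2, VIII.4]{Ka}.
\begin{equation}\label{eq-drinfeld}
\begin{gathered}
(\epsilon\otimes\id)\R=(\id\otimes\epsilon)\R=1,\qquad (S\otimes S)\R=\R,\\
uxu^{-1}=S^2(x),\qquad u^{-1}=\sum f_iS^2(e_i),\qquad \Delta(u)=\M^{-1}(u\otimes u).
\end{gathered}
\end{equation}
A \emph{ribbon element} is an invertible central element $\rr$ with $S(\rr)=\rr$ and $\Delta(\rr)=\M^{-1}(\rr\otimes\rr)$. The element $\kappa=u\rr^{-1}$ is then group-like, and $\kappa x\kappa^{-1}=S^2(x)$. A \emph{right integral} is a form $\mu\in\HH^*$ with $\sum\mu(x')x''=\mu(x)1$ for all $x$.

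\subsection{The Universal Invariant}

Take a diagram of an oriented framed tangle $T$. At each crossing, label the over-strand by $f_i$. Label the under-strand by $e_i$ if the over-strand has positive slope, and by $S(e_i)$ otherwise. The \emph{word} of a component is found by following its orientation and writing factors from right to left, according to these rules:
\begin{itemize}
\item a label $x$ gives $x$ if it is passed downwards, and $S(x)$ if it is passed upwards;
\item a minimum passed from left to right gives $\kappa$;
\item a maximum passed from left to right gives $\kappa^{-1}$.
\end{itemize}
Extrema passed from right to left give nothing. The word of a closed component is read from a base point and taken in $\HH/[\HH,\HH]$. The tensor product of the words, summed over all indices, is the universal invariant $J(T)$ of Lawrence and Ohtsuki \cite{La,Oh}; see \cite[\S7]{Ha} for a treatment over commutative rings. It has the following standard properties.
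\begin{enumerate}
\item[(J1)] $J(T)$ is an isotopy invariant. A curl of framing $\pm1$ contributes $\rr^{\mp1}$, and a positive full twist of two downward strands contributes $\M$.
\item[(J2)] Reversing a closed component applies $S$ to its word.
\item[(J3)] Replacing a component by two parallel copies applies $\Delta$ to its word. The first tensor factor belongs to the copy that lies on the left where the strands run downwards.
\item[(J4)] For $x\in\HH$, labelling the top ends by the iterated coproduct of $x$ has the same effect as labelling the bottom ends by it. If there are no ends, the iterated coproduct means $\epsilon(x)$.
\end{enumerate}
Each of (J2)--(J4) is checked on one crossing or extremum at a time.

\section{The Hennings TQFT for a Full Monodromy}\label{s3}

In this section and the next, $\HH$ and $\mu$ are as in Theorem \ref{thm-gen}. We first derive the symmetries of $\mu$, then define a linear map for each admissible tangle, and finally check the moves (T0)--(T3).

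\subsection{Symmetries of the Integral}

Our test tensor is
\[
W=\Delta(\rr^{-1})=(\rr^{-1}\otimes\rr^{-1})\M .
\]
Applying bijections to the two factors preserves fullness. Hence $W$ is full, and so is $W_{21}=(S\otimes S)W$. With $\delta=\mu(\rr^{-1})$ we have
\begin{equation}\label{eq-W}
(\mu\otimes\id)W=\delta1 .
\end{equation}

\begin{prop}\label{prop-t}
The form $t(x)=\mu(\kappa x)$ satisfies
\[
t(xy)=t(yx),\qquad t(S(x))=t(x),\qquad \sum t(x')\,\kappa x''=t(x)1 .
\]
\end{prop}

\begin{proof}
The third identity is the integral property applied to $\kappa x$.

Since $\rr$ is central, $W$ commutes with $\Delta(\HH)$. Therefore
\begin{align*}
\sum(S(x')\otimes1)\,W\,(x''\otimes1)
&=\sum(S(x')\otimes1)\,W\Delta(x'')\,(1\otimes S(x'''))\\
&=\sum(1\otimes x')\,W\,(1\otimes S(x'')).
\end{align*}
By \eqref{eq-W}, the map $\mu\otimes\id$ sends the last expression to $\epsilon(x)\delta1=\epsilon(x)(\mu\otimes\id)W$. So \eqref{eq-test} gives $\sum\mu(S(x')yx'')=\epsilon(x)\mu(y)$ for all $y$. It follows that
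\[
\mu(yx)=\sum\mu\big(S(x'')S^2(x')\,y\,x'''\big)=\mu(S^2(x)y).
\]
Hence $t(yx)=\mu(S^2(x)\kappa y)=t(xy)$, which is the first identity.

Now take two downward strands with a positive full twist and a positive curl on each, so that their invariant is $W$. Close either the left strand to the left, or the right strand to the right. The two results are isotopic: each is a straight strand with a meridian of linking number $1$, both with framing $1$. By the first identity we may apply $t$ to the closed component, and (J1) gives
\[
\big(\id\otimes t(\kappa\,\cdot\,)\big)W=\big(t(\kappa^{-1}\,\cdot\,)\otimes\id\big)W=\delta1 .
\]
On the other hand, $(S\otimes S)W=W_{21}$ and \eqref{eq-W} give $(\id\otimes\mu S)W=\delta1$. Testing on $W_{21}$ we obtain $t(\kappa x)=\mu(S(x))=t(S(x)\kappa^{-1})=t(S(\kappa x))$ for all $x$. This is the second identity.
\end{proof}

\subsection{The Functor on Tangles}

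Let $T:n\to m$ be admissible. Orient its arcs so that they run downwards at the odd-numbered end points, and orient its closed components in any way. In $J(T)$, let $y_j$, $w_i$ and $s_k$ be the words of the top arcs, the closed components and the bottom arcs. Define $V(T):\HH^{\otimes n}\to\HH^{\otimes m}$ by
\begin{equation}\label{eq-V}
V(T)(x_1\otimes\dots\otimes x_n)=\sum\ \prod_j t(y_jx_j)\ \prod_i t(w_i)\ \ s_1\otimes\dots\otimes s_m .
\end{equation}
By Proposition \ref{prop-t} and (J2), this depends neither on base points nor on the chosen orientations.

\begin{lemma}\label{lm-T012}
The assignment $V$ takes stacking to composition and juxtaposition to the tensor product. It is invariant under \textup{(T0)--(T2)}.
\end{lemma}

\begin{proof}
Stacking joins a bottom arc with word $s$ and a top arc with word $y$ into a closed component with word $ys$. So the first statement can be read off from \eqref{eq-V}. Invariance under (T0) is (J1). A clockwise $U_\pm$ has word $\kappa^{-1}\rr^{\mp1}$, so that $V(U_\pm)=\mu(\rr^{\mp1})$. This gives (T1).

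Suppose a component $A$ slides over a closed component $K$. After an isotopy and a choice of orientation of $K$, the band is a short horizontal strip that joins a downward segment of $K$ to an upward segment of $A$ on its right. Let $x$ be the word of $K$, read from the band. By (J3), the two parallel copies of $K$ have words $x'$ and $x''$. The left copy stays closed. The right copy is spliced into $A$ by a maximum passed from right to left and a minimum passed from left to right, which inserts $\kappa x''$ into the word of $A$. Since $\sum t(x')\kappa x''=t(x)1$, the value of $V$ does not change.
\end{proof}

\subsection{The $\sigma$-Move}

By the argument used for stacking, a $\sigma$-move composes $V(T)$ with $V(\Pi)$ acting on one tensor factor. So the next lemma gives invariance under (T3), and also shows that $V$ preserves identities.

\begin{lemma}\label{lm-T3}
$V(\Pi)=\id$.
\end{lemma}

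\begin{proof}
Let $L_0$ be the $0$-framed Hopf link. Handle slides turn $L_0\sqcup U_+$ into $U_+\sqcup U_-\sqcup U_+$ \cite{Ki}, and $V(U_+)$ is a unit. Hence $V(L_0)=1$.

Let $C:0\to2$ be the clasp formed by two caps $c_1,c_2$ whose adjacent legs cross twice, both times with an over-strand of positive slope. Then $V(C)=(S\otimes\id)\M$, which is full. Let $C'$ be the result of a $\sigma$-move at the ends of $c_1$. In $C'$ the arc $c_1$ and the cup of $\Pi$ form a $0$-framed unknot $K$.

Slide the cap of $\Pi$ over $K$ along the vertical band whose core joins the cap to the cup inside the disc bounded by $O$. This frees the cap from $O$ and turns it into a parallel copy of $c_1$. It also leaves $O$ as a meridian of $K$. Next, slide $c_2$ over $O$ so as to free $c_2$ from $K$. What remains is the split union $C\sqcup L_0$. By Lemma \ref{lm-T012},
\[
(V(\Pi)\otimes\id)\,V(C)=V(C')=V(C),
\]
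and \eqref{eq-test} gives $V(\Pi)=\id$.
\end{proof}

\section{Equivariance and Closed Surfaces}\label{s4}

Let $\HH$ act on itself by $x\cdot v=\sum x'vS(x'')$, and on $\HH^{\otimes n}$ through the coproduct. We show that $V$ respects this action and that it satisfies (T4) on invariant vectors.

\begin{lemma}\label{lm-equiv}
Each $V(T)$ is $\HH$-linear, and its restriction to $\Inv(\HH^{\otimes n})$ is invariant under \textup{(T4)}.
\end{lemma}

\begin{proof}
Labels $x',x''$ at the two ends of a top arc change $t(yv)$ into $t(S(x'')yx'v)=t(y\,x'vS(x''))$. At the ends of a bottom arc they change $s$ into $x'sS(x'')$. Thus labelling the top ends by the iterated coproduct of $x$ amounts to acting by $x$ on the input, and labelling the bottom ends amounts to acting on the output. By (J4), $V(T)$ is $\HH$-linear.

Consider a strand that passes over, or under, all $2n$ strands just below the top line. By the coproduct axioms for $\R$, these crossings put $a_l$ on the strand and the iterated coproduct of $d_l$ on the top ends, where $\sum a_l\otimes d_l$ is one of $\R^{\pm1}$, $\R_{21}^{\pm1}$. On an invariant input $d_l$ acts by $\epsilon(d_l)$, and $\sum a_l\epsilon(d_l)=1$. So in both cases the labels of these crossings can be erased, and the two values agree.
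\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-gen}]
By Theorem \ref{thm-pres} and Lemmas \ref{lm-T012}, \ref{lm-T3} and \ref{lm-equiv}, the maps $V(T)$ define a functor $\Vc$ on $\cobc$, and their restrictions to invariants define a functor $\Vn$ on $\cobn$. The relation $\Vn\circ\mathscr F=\Inv\circ\Vc$ holds by construction.

For a link $L$, the scalar $V(L)$ is obtained by applying $\mu(\kappa\,\cdot\,)$ to the word of each component. The Hennings invariant of the manifold presented by $L$ is, by definition, $\mu(\rr)^{\sigma(L)}V(L)$; see \cite{He,KR2} and \cite[\S4.5]{CK}.
\end{proof}

\section{Integral TQFTs from Quantum Doubles}\label{s5}

Let $H$ be as in Theorem \ref{thm-main}. We check that its double has a full monodromy, a ribbon element and a normalized right integral.

\subsection{The Monodromy of the Double}

Since $H$ is finite, there are $h_i\in H$ and $h^i\in H^*$ with $x=\sum h^i(x)h_i$ for all $x\in H$. The usual construction of the double \cite[\S IX.4]{Ka} therefore applies over $\kk$; see also \cite[\S8]{KS}. As a coalgebra $\D$ is the tensor product $H^{*\mathrm{cop}}\otimes H$. Both factors are Hopf subalgebras, and $fx=f\otimes x$ for $f\in H^*$ and $x\in H$. Moreover
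\begin{equation}\label{eq-double}
xf=\sum f\big(S^{-1}(x''')\,\cdot\,x'\big)\,x'',\qquad \R=\sum h_i\otimes h^i,
\end{equation}
where the dot marks the argument of a linear form. We write $S$ also for the antipode of $\D$, so that $S(f)=f\circ S^{-1}$.

\begin{lemma}\label{lm-full}
The monodromy $\M=\sum h^jh_i\otimes h_jh^i$ is full.
\end{lemma}

\begin{proof}
The multiplication map $H\otimes H^*\to\D$ is bijective, because $xf=S(S^{-1}(f)\otimes S^{-1}(x))$. Given $p\in H^*$ and $y\in H$, we may thus define $\phi\in\D^*$ by $\phi(xf)=p(x)f(y)$. Then $(\id\otimes\phi)\M=py$, and such elements span $\D$.
\end{proof}

\subsection{The Ribbon Element}

By \eqref{eq-double} we have, for $x\in H$ and $f\in H^*$,
\begin{equation}\label{eq-conj}
\beta x\beta^{-1}=\sum\beta^{-1}(x')x''\beta(x''')\in H,\qquad
bfb^{-1}=f(b^{-1}\,\cdot\,b)\in H^* .
\end{equation}
In particular $b$ and $\beta$ commute. Put $\kappa=\beta b$ and $\rr=u\kappa^{-1}$.

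\begin{prop}\label{prop-ribbon}
The element $\rr$ is a ribbon element of $\D$.
\end{prop}

\begin{proof}
By \eqref{eq-bal} and \eqref{eq-conj} we have $\kappa x\kappa^{-1}=S^2(x)$ for $x\in H$. For $f\in H^*$, the element $\kappa f\kappa^{-1}$ is the form $x\mapsto f(\kappa^{-1}x\kappa)$, which is $S^2(f)$. So the group-like element $\kappa$ implements $S^2$ on $\D$, and it commutes with $u$.

By \eqref{eq-drinfeld}, $\rr$ is central and $\Delta(\rr)=\M^{-1}(\rr\otimes\rr)$. Since $(S\otimes S)\M=\M_{21}$, the central element $S(\rr)=\kappa S(u)=S(u)\kappa$ satisfies the same equation. Hence $z=S(\rr)\rr^{-1}$ is central and group-like. We must show that $z=1$.

From $u=\sum S(h^i)h_i$, $S(u)=\sum h_iS(h^i)$ and \eqref{eq-int} we read off
\begin{equation}\label{eq-four}
u\Lambda=\Lambda,\qquad \Lambda S(u)=\Lambda\alpha^{-1},\qquad
\lambda u=\lambda,\qquad S(u)\lambda=g^{-1}\lambda .
\end{equation}
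Using \eqref{eq-int} and \eqref{eq-bal} again, these become
\[
\rr\Lambda=\beta^{-1}\Lambda,\qquad \Lambda S(\rr)=\theta^2\Lambda\beta^{-1},\qquad
\lambda\rr=\lambda b^{-1},\qquad S(\rr)\lambda=\theta^2b^{-1}\lambda .
\]
As $\rr$ and $S(\rr)$ are central, it follows with \eqref{eq-conj} that
\[
z\Lambda=\theta^2\beta\Lambda\beta^{-1}\in H,\qquad \lambda z=\theta^2b^{-1}\lambda b\in H^* .
\]
Because $\D$ is a tensor product coalgebra, the group-like element $z$ equals $\gamma\otimes c$, where $\gamma=(\id\otimes\epsilon)z$ and $c=(\epsilon\otimes\id)z$. So $\gamma\otimes\Lambda$ lies in $\epsilon\otimes H$, and $\lambda\otimes c$ lies in $H^*\otimes1$. Since $\lambda(\Lambda)=1$, both $\gamma$ and $c$ are scalars. Then $\epsilon(z)=1$ gives $z=1$.
\end{proof}

\subsection{The Integral and Its Normalization}

Define $\mu\in\D^*$ by $\mu(fx)=\theta^{-2}f(\Lambda)\lambda(x)$. This is the form that defines $\varphi_\D$ in \cite[Proposition 7.11]{CK}, where the values below were first found.

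\begin{prop}\label{prop-gauss}
The form $\mu$ is a right integral, and $\mu(\rr^{\pm1})=\theta^{\pm3}$.
\end{prop}

\begin{proof}
Evaluation at $\Lambda$ is a right integral on $H^{*\mathrm{cop}}$, and $\lambda$ is one on $H$. So $\mu$ is a right integral on their tensor product.

Next we note that $\lambda(S(\Lambda))=1$. Indeed, for $x\in H$ we have
\[
\sum S(x)\Lambda'\otimes\Lambda''=\sum(S(x')\otimes1)\Delta(x''\Lambda)=\sum\Lambda'\otimes x\Lambda''.
\]
Take $x=\Lambda$, use $S(\Lambda)y=\epsilon(y)S(\Lambda)$, and apply $\lambda\otimes\lambda$.

By \eqref{eq-drinfeld} and $\kappa x\kappa^{-1}=S^2(x)$, we have
\[
\rr^{-1}=\sum h^i\kappa h_i=\sum h^i\beta\otimes bh_i,\qquad
\rr=\sum h^i\kappa^{-1}S(h_i)=\sum h^i\beta^{-1}\otimes b^{-1}S(h_i).
\]
Hence, by \eqref{eq-int},
\begin{align*}
\theta^2\mu(\rr^{-1})&=\sum\lambda(b\Lambda')\,\beta(\Lambda'')=\theta^{-1}(\lambda\beta)(b\Lambda)=\theta^{-1},\\
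\theta^2\mu(\rr)&=\sum\lambda(b^{-1}S(\Lambda'))\,\beta^{-1}(\Lambda'')
=\theta\,(\beta\lambda)(S(\Lambda b))=\theta\,\beta(g)\,\alpha(b)=\theta^5.\qedhere
\end{align*}
\end{proof}

\subsection{Proof of Theorem \ref{thm-main}}

The double $\D$ is finite. By Lemma \ref{lm-full} and Propositions \ref{prop-ribbon} and \ref{prop-gauss}, it satisfies the hypotheses of Theorem \ref{thm-gen} with $\mu(\rr)=\theta^3$. This gives diagram \eqref{eq-square} and part (b). If $H$ is free, so is $\D^{\otimes n}=(H^*\otimes H)^{\otimes n}$, which gives (c).

Finally, for $X$ in $\D\vDash\proj$ the module $\Inv(X)$ is the kernel of
\[
X\longrightarrow\mathrm{Hom}_\kk(\D,X),\qquad v\longmapsto\big(x\mapsto xv-\epsilon(x)v\big).
\]
This is a map between finite modules. If $\kk$ is Noetherian of global dimension at most two, its kernel is finitely generated and, being a second syzygy, projective. \qed

\subsection{Proof of Proposition \ref{prop-counter}}

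Let $\kk=\mathbb F_2[s]/(s^2)$. Let $H$ be generated by primitive elements $x,y,z$ with $z$ central and
\[
x^2=y^2=z^2=0,\qquad xy-yx=sz .
\]
This is a restricted enveloping algebra, free on the monomials $x^iy^jz^l$ with $i,j,l\in\{0,1\}$. It is Frobenius, because the coefficient of $xyz$ in a product is a bilinear form that is nondegenerate modulo $s$, and hence nondegenerate. The integral $\Lambda=xyz$ is two-sided, so $\alpha=\epsilon$. Since $H$ is cocommutative, $g=1$ and $S^2=\id$. Thus $H$ is double balanced with $b=1$ and $\beta=\epsilon$.

The module $Z=\Inv(\D)$ is the center of $\D$. Modulo $s$ the algebra $H$ is commutative and cocommutative, so $\D/s\D$ is commutative by \eqref{eq-double}. Therefore $s\D\subset Z$.

Suppose that $Z$ is projective. Then it is free, as $\kk$ is local. The element $sx\in Z$ is killed by $s$, so $sx=sw$ for some $w\in Z$. Since $\D$ is free, $x-w\in s\D\subset Z$. Hence $x$ is central, which contradicts $xy-yx=sz\ne0$. \qed

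\end{document}
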